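\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\A{\mathbb{A}}
\def\VV{\mathbb{V}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\cX{\mathcal{X}}
\def\fc{\mathfrak{c}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fk{\mathfrak{k}}
\def\fl{\mathfrak{l}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fs{\mathfrak{s}}
\def\fw{\mathfrak{w}}
\def\fx{\mathfrak{x}}
\def\fy{\mathfrak{y}}
\def\fsp{\mathfrak{sp}}
\def\Hom{\operatorname{Hom}}
\def\rk{\operatorname{rank}}
\numberwithin{equation}{section}
\begin{document}

\title{On the Fourier coefficients of the generalized metaplectic theta lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

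\begin{abstract}
On the nilpotent orbits that index Fourier coefficients, the classical theta lift acts by adding one column to a Young diagram. Friedberg and Ginzburg extended the theta lift to higher covers of symplectic groups and studied its Whittaker coefficients. We treat the coefficients attached to arbitrary nilpotent orbits, on covers of every degree $r\ge3$. When $r>4$ is divisible by $4$ this requires a new lift, between two symplectic groups. We show that the lift adds $r/\gcd(r,2)$ columns. In particular, in a stable range we obtain the global wave front set of the lift unconditionally from that of the cusp form. We also show that every cuspidal representation has nonzero lifts, and that it is recovered from them by descent.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Many applications of the classical theta correspondence rest on knowing how it transforms Fourier coefficients. These coefficients are indexed by nilpotent orbits, and the rule is simple: a coefficient of the lift is governed by the coefficient of the original form whose Young diagram has the first column deleted. This was proved for all orbits by Gomez and Zhu \cite{G-Z} over local fields and by Wang \cite{Wa} over number fields. The proofs use explicit models of the Weil representation.

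Friedberg and Ginzburg \cite{F-G3} constructed a theta lift from the $r$-fold cover of $Sp_{2n}$, with $4\nmid r$, to covers of orthogonal groups. Its kernel is a Fourier--Jacobi coefficient of a higher theta representation, for which no such model is known. In \cite{F-G4} they examined the regular orbit of $SO_{2k}$ for odd $r$, and found that generic lifts may occur in a range of $k$ that grows with $r$. Leslie \cite{Les} constructed a lift for $r=4$, and suggested that a variant should exist in higher even degree. In this paper we define the lift in every degree and establish the rule by which it transforms Fourier coefficients.

Let $r\ge3$, let $F$ be a number field containing the $r$-th roots of unity, and let $\A$ be its ring of adeles. Put
$$a=r/\gcd(r,2).$$
Let $W$ be a symplectic space of dimension $2n$ over $F$, and let $\pi$ be an irreducible genuine cuspidal automorphic representation of the $r$-fold cover of $Sp(W)(\A)$. Let $V$ be
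\begin{itemize}
\item a quadratic space of even dimension, if $r$ is odd;
\item a quadratic space of odd dimension, if $r\equiv2\bmod 4$;
\item a symplectic space, if $4\mid r$.
\end{itemize}
Write $G_V$ for its isometry group and $\fg_V$ for the Lie algebra. The lift $\sigma_V(\pi)$, defined in \eqref{lift}, is a space of automorphic functions on a cover of $G_V(\A)$. We say that such a space {\sl supports} a rational nilpotent element if the Fourier coefficient attached to that element is not identically zero on it.

Let $A\in\fg_V$ be nilpotent, with partition $\mu$. The form $\langle A^av,v'\rangle$ makes $V/\ker A^a$ a symplectic space, and $A$ induces a nilpotent element $\nabla A$ of its symplectic Lie algebra. The diagram of $\nabla A$ is that of $\mu$ with the first $a$ columns deleted. If $\rk A^a=2n$, then $\nabla A$ determines a rational orbit in $\fsp(W)$. In Section~\ref{full} we also attach to $A$ a nilpotent element $A^\natural$ of an auxiliary symplectic Lie algebra. Its parts are the numbers $a-\mu_i$ for $\mu_i<a$, together with some parts equal to $a$. Let $\Theta$ denote the theta representation from which the kernel is built. Our main result is the following.

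\begin{theorem}\label{main}
Let $A\in\fg_V$ be nilpotent.
\begin{enumerate}
\item If $\sigma_V(\pi)$ supports $A$, then $\pi$ supports a nilpotent element $D$ such that
$$\rk A^{a+i}\le\rk D^i\qquad\text{for all } i\ge0.$$
In particular $\rk A^a\le 2n$.
\item Suppose that $\rk A^a=2n$. Then $\sigma_V(\pi)$ supports $A$ if and only if $\pi$ supports $\nabla A$ and $\Theta$ supports $A^\natural$. If $a$ is odd and all parts of $A$ are at least $a$, the condition on $\Theta$ always holds.
\end{enumerate}
\end{theorem}

There is no restriction on the dimensions and no hypothesis on $\pi$. For example, take $r$ odd, $V$ split of dimension $2k$, and $\mu=(2k-1,1)$. Part (1) says that the lift is not generic for $k>n+\frac{r+1}2$. Part (2) says that for $k=n+\frac{r+1}2$ it is generic exactly when $\pi$ and the theta representation on the cover of $Sp_{r-1}$ are generic for the matching characters. These are Propositions 6 and 7 of \cite{F-G4}.

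Let $\cO(\pi)$ be the set of maximal partitions among those of the elements that $\pi$ supports, that is, the global wave front set of $\pi$. If $\lambda$ has at most $c$ parts, write $\lambda+(a^c)=(\lambda_1+a,\dots,\lambda_c+a)$.

\begin{theorem}\label{stable}
Suppose that $\dim V=2n+ac$ with $c\ge 2n+4$, and that $c$ is even if $a$ is even. Then
$$\cO(\sigma_V(\pi))=\{\lambda+(a^c):\lambda\in\cO(\pi)\}.$$
\end{theorem}

The proofs also give the structure of the tower of lifts.

\begin{theorem}\label{tower}
\begin{enumerate}
\item In each Witt tower, the first nonzero lift of $\pi$ is cuspidal and all later lifts are nonzero.
\item If $\pi$ supports an element with $\ell$ Jordan blocks, then $\sigma_V(\pi)\ne0$ whenever $\dim V\ge 2n+a(\ell+4)$.
\item Let $V$ be as in Theorem~\ref{stable}. Then a Fourier--Jacobi coefficient of $\sigma_V(\pi)$ of type $((a+1)^{2n}a^{c-2n})$, restricted to $Sp(W)$, spans a space with the same closure as $\pi$.
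\end{enumerate}
\end{theorem}

Cuspidality of the first occurrence is due to \cite{F-G3} for the lifts defined there. For $r=4$, part (1) and the existence of a nonzero lift are due to \cite{Les}. For odd $r$ and generic $\pi$, a nonzero lift is obtained in \cite{F-G4} from the Orbit Conjecture of that paper. Lei \cite{Lei} has studied the relation between orbits and first occurrence for the lift of \cite{B-F-G} between double covers of orthogonal groups.

We assume no conjecture, but three questions are left aside. When $\rk A^a<2n$ we give only a necessary condition, and do not extend the period criteria of \cite{F-G4}. We do not decide whether $\Theta$ supports $A^\natural$ in general; this question, which does not involve $\pi$, includes the Orbit Conjecture. Finally, we do not compute the Satake parameters of the new lifts.

Here is the idea of the proof. A Fourier coefficient of the kernel is a coefficient of a coefficient of $\Theta$. We show that, under a hypothesis on weights, such an iterated coefficient is a sum over rational points of a Slodowy slice. Only the points $x$ with $x^a=0$ contribute. These are given by maps $B:V\to W$ satisfying
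$$\langle Bv,Bv'\rangle=\langle A^av,v'\rangle,$$
which for $a=1$ is the moment map equation of the classical theory. The analytic tool is root exchange \cite{G-R-S}, organized by the deformation method of Gomez, Gourevitch and Sahi \cite{G-G-S1,G-G-S2}; see also \cite{G-G-K-P-S}.

Section~\ref{basic} presents this method in the form we need, and Section~\ref{iterated} proves the formula for iterated coefficients. The lift is defined in Section~\ref{lifting}, and its constant terms are computed in Section~\ref{constant}. In Section~\ref{full} we treat the orbits with largest part $a+1$, and reduce every orbit with $\rk A^a\ge2n$ to these by moving up the tower. In Section~\ref{small} a comparison of exponents completes the proofs.

\section{Notation, Deformation of Fourier Coefficients}\label{basic}

Let $G$ be a product of general linear, symplectic and orthogonal groups over $F$. We identify its Lie algebra $\fg$ with the dual by the trace form. Automorphic functions live on finite central covers of $G(\A)$ that split over $G(F)$. Unipotent groups lift canonically, and we omit the covers from the notation. Put $[U]=U(F)\backslash U(\A)$, and fix a nontrivial character $\psi$ of $F\backslash\A$. The letter $\cA$ denotes a right invariant space of smooth automorphic functions of uniform moderate growth.

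For $H\in\fg$ semisimple with rational eigenvalues, we write $\fg^H_i$, $\fg^H_{>i}$, and so on, for sums of weight spaces. Put $N_H=\exp\fg^H_{>1}$. For $\xi\in\fg^H_{\ge-2}$ and $\theta\in\cA$ define
$$\cF_{H,\xi}\theta(g)=\int\limits_{[N_H]}\theta(ug)\psi(-\langle\xi,\log u\rangle)\,du.$$
Thus $\cA$ supports $f$ if $\cF_{h,f}\ne0$ on $\cA$, where $(e,h,f)$ is an $\mathfrak{sl}_2$-triple. Let $\overline\cO(\cA)$ be the union of the Zariski closures of the orbits of such $f$. The sum of $|\cF_{H,\xi}\theta(g)|$ over distinct characters of $[N_H]$ converges and has moderate growth, by the Sobolev inequality on $[N_H]$.

The {\sl closure} of a space of functions will refer to locally uniform limits of sequences that are dominated by one function of moderate growth. Two spaces are {\sl equivalent}, written $\approx$, if they have the same closure after one of them is multiplied by an automorphic character trivial on unipotent elements. Equivalence is preserved by taking Fourier coefficients and by integrating against cusp forms on $Sp(W)$.

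\begin{lemma}\label{unfold}
Let $J$ act on a symplectic space $\fh$ and preserve an isotropic subspace $\fl$. Let $\cB$ be a right invariant space of automorphic functions on $\mathrm{Heis}(\fh)\rtimes J$ with central character $\psi$. Let $\cB_1$ be the space of functions on $J$ obtained by integrating against the conjugates of the theta series of $\fh$. Let $\cB_2$ be obtained by integrating over $[\fl]$ and then against the conjugates of the theta series of $\fl^\perp/\fl$. Then $\cB_1$ and $\chi\cB_2$ have the same closure, for a character $\chi$ with $|\chi(j)|=|\det(j|\fl)|^{-1/2}$. They are zero only if $\cB=0$.
\end{lemma}

\begin{proof}
This is the usual unfolding of a theta series; see \cite{I}. In the mixed model a vector is a Schwartz function $\Phi$ on $(\fh/\fl^\perp)(\A)$ with values in the Weil representation of $\fl^\perp/\fl$. The function in $\cB_1$ attached to $(\theta,\Phi)$ is $\chi$ times the integral over $y$ of the function in $\cB_2$ attached to $(y\cdot\theta,\Phi(y))$. Riemann sums give one inclusion, and concentrating $\Phi$ at $y=0$ gives the other. The last assertion holds because theta series are dense in the $\psi$-part of $L^2([\mathrm{Heis}(\fh)])$.
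\end{proof}

For $x\in\fg^H_{-2}$ put $\omega_x(y,z)=\langle x,[y,z]\rangle$. The group $\exp\fg^H_{\ge1}$ maps to the Heisenberg group of $\fg^H_1/\mathrm{rad}\,\omega_x$. Integrating $\cA$ over this group against conjugates of theta series gives the space $\cJ_{H,x}(\cA)$ of Fourier--Jacobi coefficients. We regard them as functions on any group $J$ that fixes $x$ and lies in the parabolic subgroup defined by $H$.

Now fix a triple $(e,h,f)$, and let $\fs$ be the centralizer of $e$, so that $f+\fs$ is the Slodowy slice. Let $Z$ be semisimple with rational eigenvalues and commute with the triple. Put
$$H_t=h+tZ,\qquad \cF^\xi_t=\cF_{H_t,\xi}\qquad(t\ge0).$$
The group $N_{H_t}$ changes at only finitely many $t$, and $t\pm$ denotes a value slightly larger or smaller than $t$. The $h$-weights of $\fs$ are nonnegative. So a weight vector of $\fs$ with negative $H_t$-weight has negative $Z$-weight, and its weight decreases as $t$ grows. Write
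\begin{equation}\label{decomp}
\fg^{H_t}_1=\fy\oplus\fw\oplus\fx\oplus\fk.
\end{equation}
Here $\fy$, $\fw$ and $\fx\oplus\fk$ are the parts of negative, zero and positive $Z$-weight, $\fk$ is the radical of $\omega_f$, and $\fx\subset[e,\fg]$. The space $\fw$ does not depend on $t$. The form $\omega_f$ puts $\fx$ and $\fy$ in duality, and $\fk$ is dual to $\fs^{H_t}_{-1}$. We obtain $N_{H_{t-}}$ from $N_{H_t}$ by adjoining $\fy$, and $N_{H_{t+}}$ by adjoining $\fx\oplus\fk$.

Let $t>0$, and let $\xi\in f+\fs$ be such that the $H_t$-weights of $\xi-f$ lie in $(-2,-1)$. Exchanging $\fy$ with $\fx$ and expanding along $\fk$ gives
\begin{equation}\label{step}
\cF^\xi_{t-}\theta(g)=\int\limits_{\fy(\A)}\ \sum_{\eta\in\fs^{H_t}_{-1}}\cF^{\xi+\eta}_{t+}\theta(\exp(y)g)\,dy.
\end{equation}
Moreover $\cF^\xi_{t-}\ne0$ on $\cA$ if and only if $\cF^\xi_t\neq0$, if and only if some $\cF^{\xi+\eta}_{t+}\ne0$. See \cite{G-R-S}, Lemma 7.1 and Corollary 7.1.

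We add one remark. Let $t>0$ and let $x\in f+\fs$ have $H_t$-weight $-2$. Since the $h$-weights of $\fy$ exceed $1$,
\begin{equation}\label{yiso}
\omega_x(\fy,\fy+\fw)=0,\qquad \fy\cap\mathrm{rad}\,\omega_x=0.
\end{equation}
For the second statement, consider the component of $[x,y]$ of lowest $h$-weight. It follows that all characters of $[\fy]$ are conjugate under $\exp\fg^{H_t}_1(F)$. So $\cF^\xi_t\ne0$ if and only if $\cF^\xi_{t-}\ne0$, even when $\xi-f$ has components of weight $-2$.

\begin{lemma}\label{vanish}
\begin{enumerate}
\item If $\xi\in f+\fs$ and $\cF^\xi_t\ne0$ on $\cA$, then $\cA$ supports $f$.
\item Suppose also that $\xi\ne f$ and that the $H_t$-weights of $\xi-f$ lie in $(-2,-1)$. Then there are $\tau>t$ and $x\in(f+\fs)\cap\overline\cO(\cA)$, with $x\ne f$, of $H_\tau$-weight $-2$. One may choose them so that $\xi\in\fg^{H_\tau}_{\ge-2}$, and each component of $x-f$ either occurs in $\xi$ or has $H_{t'}$-weight $-1$ for some $t'\ge t$.
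\item For any $H$ and $\xi$, if $\cF_{H,\xi}\ne0$ on $\cA$, then the component of $\xi$ of weight $-2$ lies in $\overline\cO(\cA)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), decrease $t$ to $0$, using \eqref{yiso} and \eqref{step}. In the situation of (2), increase $t$, and choose a nonzero term each time \eqref{step} is used. Stop at the first time $\tau$ at which a component in $\fs$ reaches weight $-2$. We get a nonzero coefficient $\cF^{\xi'}_\tau$ whose component $x$ of weight $-2$ has all the stated properties, except perhaps $x\in\overline\cO(\cA)$. Since $x$ is a nilpotent element of the slice other than $f$, its orbit is larger than that of $f$ and contains $f$ in its closure.

We prove (3), and with it (2), by descending induction on the dimension of the orbit of the component $f$ of $\xi$ of weight $-2$. Choose a triple for $f$ that commutes with $Z=H-h$. After conjugating by $\exp\fg^H_{>0}(F)$ we may assume that $\xi\in f+\fs$. We may also discard the components of weight at least $-1$. If now $\xi=f$, use (1). Otherwise apply the induction hypothesis to $x$.
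\end{proof}

\begin{proposition}\label{deform}
Let $t_0\ge0$. Suppose that no $x\ne f$ in $(f+\fs)\cap\overline\cO(\cA)$ has $H_\tau$-weight $-2$ with $\tau>t_0$. Let $J$ fix $f$ and lie in the parabolic subgroups defined by $H_{t_0}$ and by $Z$. Then for all $t\ge t_0$, the functions $\cF^f_t\theta$ are left invariant under $\exp\fk(\A)$, and
$$\cJ_{H_{t_0},f}(\cA)\approx\cJ_{H_t,f}(\cA)\quad\text{on } J.$$
For large $t$, the right hand side is obtained by taking the constant term along $\fn=\fg^Z_{>0}$ and then applying $\cJ_{h,f}$ in the Levi subgroup. If $t_0=0$, $t$ is large, and $J$ centralizes $h$ and $Z$, then the character multiplying the right hand side has absolute value
\begin{equation}\label{modulus}
|\det(j\,|\,[f,\fn])|^{-1/2}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{vanish}(2), $\cF^{f+\eta}_{t+}=0$ for $\eta\ne0$ in $\fs^{H_t}_{-1}$. This is the asserted invariance. Lemma~\ref{unfold}, with $\fl=\fy$ and with $\fl=\fx$, then compares the space at $t$ with those at $t-$ and $t+$. The value $t=0$ contributes $|\det(j|\fx)|^{-1/2}$ to the character, and each $t>0$ contributes $|\det(j|\fx)|^{-1}$. These spaces $\fx$ make up the part of $[e,\fn]$ of $h$-weight at most $1$. As a $J$-module $[e,\fn]\cong[f,\fn]$, and its $h$-grading is symmetric about $1$. This gives \eqref{modulus}.
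\end{proof}

The hypothesis holds with $t_0=0$, for every $Z$, if the partition of $f$ lies in $\cO(\cA)$.

\section{Iterated Fourier Coefficients}\label{iterated}

Keep the triple $(e,h,f)$. Let $\fm$ be the Lie algebra of a reductive subgroup that centralizes it, and assume that the trace form is nondegenerate on $\fm$. Let $Z\in\fm$ have integral eigenvalues on $\fg$, let $\fm_i$ be its weight spaces in $\fm$, and let $A\in\fm^*$ have $Z$-weight $-2$. Let $M$ be a group that centralizes the triple, normalizes $\fm$, and fixes $Z$ and $A$. Put $H=h+Z$ and
$$\cX_A=\{x\in f+\fs^H_{-2}\ :\ x\in\overline\cO(\cA),\ x|_\fm=A\}.$$
For $x\in\cX_A$, let $P_x(\theta,\Phi)$ be the function on $M\exp\fm_{\ge1}$ obtained by integrating $\cF^x_{1-}\theta$ against the conjugate of the theta series of $\fw$ attached to $\Phi$. By \eqref{yiso}, $P_x\ne0$ if and only if $\cF_{H,x}\ne0$.

\begin{proposition}\label{compose}
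Assume the following.
\begin{equation}\tag{H}
\text{No $x\ne f$ in $(f+\fs)\cap\overline\cO(\cA)$ with $x|_\fm=0$ has $H_\tau$-weight $-2$ with $0<\tau<1$.}
\end{equation}
\begin{enumerate}
\item On $M\exp\fm_{\ge1}$, the space $\cF_{Z,A}(\cJ_{h,f}(\cA))$ is equivalent to the span of the functions
$$\sum_{x\in\cX_A}P_x(\theta,\Phi).$$
\item Let $x\in\cX_A$. Suppose that $\omega_A$ is nondegenerate on $\fm_1$, that
\begin{equation}\label{count}
\dim([x,\fg^H_1]\cap\fs)\le\dim\fm_1,
\end{equation}
and that the functions $\cF_{H,x}\theta$ are left invariant under the radical of $\omega_x$ on $\fg_1^H$. Then integrating the $P_x$ against conjugates of theta series of $\fm_1$ gives a space equivalent to $\cJ_{H,x}(\cA)$, on the stabilizer of $x$ in $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N=\exp\fm_{\ge2}$, with the character $\psi_A$. Let $J$ be generated by $M$, $\exp\fm_{\ge1}$ and $\exp\fw$. For $0<t<1$ put $K_t=\sum_\xi\cF^\xi_t\theta$, where $\xi-f$ runs over the part of $\fs^H_{-2}$ of $H_t$-weight less than $-1$. We claim that the space of functions
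\begin{equation}\label{invariant}
j\mapsto\int\limits_{[N]}K_t(uj)\overline{\psi_A(u)}\,du\qquad(j\in J(\A))
\end{equation}
is independent of $t$, up to equivalence.

Fix $t$, and put $\fc=\fg^{H_t}_{>1}\cap(\fs^H_{-2})^\perp$. All the characters that occur in $K_t$ agree with $f$ on $\fc$, and $\fc$ contains $\fg^{H_t}_{\ge2}$. We also have
$$[\fm_{\ge1},\fg^{H_t}_{\ge1}]\subset\fc.$$
Indeed, if a bracket $[m,z]$ of weight vectors has $H$-weight $2$, then $z$ has $H$-weight at most $1$. Since $t<1$, the $h$-weight of $z$ is then at least $1$. So the same is true of $[m,z]$, which is therefore orthogonal to $\fs$.

It follows that $K_t$ gives a function on $\mathrm{Heis}(\fx\oplus\fy)\rtimes J$, where $J$ acts through $M$. The same computation shows that $\exp\fm_{\ge1}$ and $\exp\fw$ commute on the left of the argument of $K_t$. Applying Lemma~\ref{unfold} with $\fl=\fy$ and with $\fl=\fx$, we see that on $J$ the functions $K_{t-}$ form a space equivalent to that of the functions
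$$\sum_\xi\ \sum_{\eta\in\fs^{H_t}_{-1}}\cF^{\xi+\eta}_{t+}\theta.$$
The $H$-weights of $\eta$ are integers less than $-1$. The terms in which they all equal $-2$ add up to $K_{t+}$. We must show that a term in which $\eta$ has a component $\eta_0\neq0$ of $H$-weight less than $-2$ contributes nothing to the integral over $[N]$.

Suppose first that $\eta$ is nonzero on $\fm_p$ for some $p>2$. Then $t=1/p$. The term transforms under $\exp\fm_{\ge p}$ by a nontrivial character, while $\psi_A$ is trivial on this group. So the integral is zero.

Otherwise $(\xi+\eta)|_\fm$ has $Z$-weight $-2$, and we show that the term itself vanishes. If it does not, Lemma~\ref{vanish}(2), applied at $t+$, gives $x$ and $\tau$. The component $\eta_0$ reaches weight $-2$ before time $1$. It also does so no later than time $2t$, because its $h$-weight is nonnegative. So $\tau<1$ and $\tau\le2t$. A component in $\fm$ that has weight $-1$ at a time $t'>t$ reaches weight $-2$ only at $2t'>\tau$. The component in $\fm$ that is already present reaches it only at time $1$. Hence $x|_\fm=0$, contrary to (H). This proves the claim.

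For small $t$ we have $K_t=\cF^f_{0+}\theta$. By Lemma~\ref{unfold}, pairing \eqref{invariant} with the theta series of $\fw$ then gives a space equivalent to $\cF_{Z,A}(\cJ_{h,f}(\cA))$. For $t=1-$, the sum $K_t$ runs over all of $f+\fs^H_{-2}$, and $N\subset N_{H_t}$. The integration selects the $x$ with $x|_\fm=A$, and Lemma~\ref{vanish}(3) removes those outside $\overline\cO(\cA)$. This proves (1).

For (2), note that $\fw\oplus\fm_1$ is nondegenerate for $\omega_x$ and orthogonal to $\fy$. Since $\fg^H_{-1}=[f,\fg^H_1]\oplus\fs^H_{-1}$, the rank of $\omega_x$ on $\fg^H_1$ is
$$\dim[x,\fg^H_1]\le\dim[f,\fg^H_1]+\dim\fm_1=2\dim\fy+\dim\fw+\dim\fm_1.$$
With \eqref{yiso} this gives $\fy^\perp=\mathrm{rad}\,\omega_x\oplus\fy\oplus\fw\oplus\fm_1$. Integration over the radical has no effect, by hypothesis. Now apply Lemma~\ref{unfold} with $\fl=\fy$.
\end{proof}

We shall check the hypotheses of Propositions~\ref{deform} and \ref{compose} by linear algebra. Let $S_b$ be the irreducible $\mathfrak{sl}_2$-module of dimension $b$, with basis $s_1,\dots,s_b$ such that $fs_i=s_{i+1}$. Let $\fg$ be the isometry algebra of a space $\bigoplus_bM_b\otimes S_b$. The elements of $\Hom(S_b,S_c)$ that commute with $e$ have a basis $\eta_{b,c,j}$, $1\le j\le\min(b,c)$, of $h$-weights $|b-c|+2j-2$. Thus
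$$\fs\subset\bigoplus_{b,c,j}\Hom(M_b,M_c)\otimes\eta_{b,c,j}.$$
Let $T(f)$ be the part of $\fs$ that involves only the indices with
\begin{equation}\label{allowed}
\max(b,c)+j\le a\qquad\text{or}\qquad\min(b,c)-j\ge a.
\end{equation}

\begin{lemma}\label{tangent}
Let $\cX\subset f+\fs$ be the closed subscheme defined by $\rk x^a\le\rk f^a$. Then the projection $\cX\to T(f)$ is a closed embedding.
\end{lemma}

\begin{proof}
The action $x\mapsto z^2\mathrm{Ad}(z^h)x$ preserves $\cX$ and contracts it to $f$. So the coordinate ring of $\cX$ is positively graded. By Nakayama's lemma it is enough to show that the tangent space of $\cX$ at $f$ lies in $T(f)$.

A vector $\eta$ is tangent exactly when $\sum_if^i\eta f^{a-1-i}$ maps $\ker f^a$ into the image of $f^a$. This may be tested on each $\eta_{b,c,j}$ separately. It then says that the $a$-th power of $f+\eta_{b,c,j}$ on $S_b\oplus S_c$ has the same rank as $f^a$. This operator is the nonsplit graded extension of $F[t]$-modules with Jordan type $(\max(b,c)+j,\min(b,c)-j)$. So the ranks agree exactly in the cases \eqref{allowed}.
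\end{proof}

No index with $b=a$ or $c=a$ satisfies \eqref{allowed}. Say that an element $Z$ commuting with the triple is {\sl carried by the $a$-blocks} if it vanishes on $M_b$ for all $b\ne a$. Such a $Z$ acts trivially on $T(f)$, so the $H_\tau$-weights of $T(f)$ are nonnegative. We conclude the following.

\begin{corollary}\label{saturated}
Suppose that $\rk x^a\le\rk f^a$ for every $x$ supported by $\cA$, and that $Z$ is carried by the $a$-blocks of $f$. Then Proposition~\ref{deform} applies with $t_0=0$. In particular, $\cF_{h+Z,f}\ne0$ on $\cA$ if and only if $\cA$ supports $f$.
\end{corollary}

A {\sl split pair} of size $b$ is an orthogonal summand $X\oplus X^*$ in which $X$ and $X^*$ are isotropic Jordan blocks of size $b$. One exists if and only if $M_b$ is isotropic. Since $F$ is totally imaginary, this holds whenever $\dim M_b\ge5$.

\section{The Generalized Theta Lifting}\label{lifting}

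Let $m=a$ if $a$ is odd, and $m=2a$ if $a$ is even. For a symplectic space $\VV$, let $\Theta=\Theta_\VV$ be the theta representation of the $m$-fold cover of $Sp(\VV)(\A)$. It is spanned by multi-residues of Borel Eisenstein series. We form these with the same distinguished character on each factor $GL_1$ of the torus; see \cite{F-G1,Gao,Les}. We use two known properties.

\medskip\noindent
($\Theta$1) {\sl If $\Theta$ supports $x$, then $x^a=0$.}

For odd $a$ this is in \cite{F-G3}, Theorem 1, and for $a=2$ it is in \cite{Les}. In general it follows at a single unramified place from the wave front set computed in \cite{K-O-W} and made explicit in \cite{G-L-T}, together with \cite{P}. That orbit is the symplectic collapse of a partition $(a^ib)$ with $0\le b<a$.

\medskip\noindent
($\Theta$2) {\sl The constant term of $\Theta_\VV$ along the parabolic subgroup with Levi part $GL_k\times Sp(\VV')$ is equivalent to $\Theta_{GL_k}\otimes\Theta_{\VV'}$.}

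Here $\Theta_{GL_k}$ is the unitary theta representation of the induced cover of $GL_k$. Its only normalized exponent is $-\rho/a$, and positive real scalars act on it by a character. This is \cite{F-G1}, Proposition 1. In every degree it is obtained by taking the residues in stages, since the two factors of the Levi subgroup commute in the cover.

\medskip
The representation $\Theta_{GL_k}$ is generic for $k\le a$; compare \cite{K-P} and \cite{F-G2}. For completeness we give an argument that applies to all our covers. Let $f$ be a supported element with maximal partition, and suppose that its largest part $b$ is less than $k$. Let $z$ be a positive real scalar acting on one block of size $b$. Apply Proposition~\ref{deform} with $Z$ the projection onto this block. The centralizer of $f$ in $\fn$ has dimension $k-b$. So by \eqref{modulus}, $z$ acts on $\cJ_{h,f}$ by a character of absolute value $|z|^{(k-b)(1-b/a)/2}$. Using $-Z$ gives the inverse value. Hence $b=a$, a contradiction.

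Together with ($\Theta$2), Lemma~\ref{vanish}(1) and Corollary~\ref{saturated}, this gives a third property.

\medskip\noindent
($\Theta$3) {\sl Adding a split pair of size $a$ to $x$ does not change whether $\Theta$ supports $x$. In particular, $\Theta$ supports every sum of such pairs.}

\medskip
We now define the lift. The invariant form on $S=S_{a-1}$ is symplectic if $a$ is odd and symmetric if $a$ is even. So
$$\VV=(V\otimes S)\oplus W$$
is symplectic. Let $(e,h,f)$ be the triple that acts through $S$. The kernel functions are the elements of $\cJ_{h,f}(\Theta_\VV)$, restricted to $G_V\times Sp(W)$. Denote this space by $\Omega_{V,W}$.

If $a$ is odd then $\fg^h_1=V\otimes W$, and up to a scaling of the forms this is the kernel of \cite{F-G3}. If $a$ is even then $\fg^h_1=0$ and no Weil representation appears. If $a=2$ then $f=0$, and we get the kernel of \cite{Les}. In each case the kernel is genuine on the $r$-fold cover of $Sp(W)$. We choose the character of $\mu_m$ so that the integrand below descends to $Sp(W)(\A)$. Then $\sigma_V(\pi)$ is the span of the functions
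\begin{equation}\label{lift}
g'\mapsto\int\limits_{[Sp(W)]}\varphi(g)\,\omega(g',g)\,dg\qquad(\varphi\in\pi,\ \omega\in\Omega_{V,W}).
\end{equation}

Next we give coordinates on the slice. First let $x=f+\sum_{j=1}^\ell X_j\otimes e^{j-1}$ act on a space $L\otimes S_\ell$, and identify $v\in L$ with $v\otimes s_1$. The space is the direct sum of the $x^iL$, $0\le i<\ell$, and there is a relation
\begin{equation}\label{companion}
x^\ell v+\sum_{j=1}^\ell x^{\ell-j}p_jv=0.
\end{equation}
Here $p_j$ is the sum of $-\mathrm{tr}(e^{j-1}f^{j-1})X_j$ and a polynomial in $X_1,\dots,X_{j-1}$ that is homogeneous of degree $j$ when $X_i$ has degree $i$. The traces are nonzero, so the $p_j$ are coordinates.

The element $x$ lies in the isometry algebra if and only if $X_j^*=(-1)^jX_j$. This holds when $p_1^*=-p_1$ and each $p_j$ is a scalar multiple of $p_1^j$, since then $X_j$ is such a multiple too. As a linear form on $\fg_L$, the element $x$ is given by $\ell X_1=-p_1$.

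A point $x$ of the slice in $\fsp(\VV)$ has coordinates $p_1,\dots,p_{a-1}$, together with $B\in\Hom(V,W)$ and $D\in\fsp(W)$. The map $B$ acts on $V\otimes s_{a-1}$, so the right hand side of \eqref{companion} becomes $Bv$. We have $xw=Dw+Cw$ for $w\in W$, where $C:W\to V$ is a fixed nonzero multiple of $B^*$. Put $A=-p_1=x|_{\fg_V}$. By \eqref{allowed},
\begin{equation}\label{Tf}
T(f)=\fg_V\oplus\Hom(V,W)\oplus\fsp(W),\qquad\text{with $h$-weights } 0,\ a-2,\ 0.
\end{equation}
Suppose that $D=0$. Applying $x$ to the relation gives
$$x^av=\sum_{j=1}^{a-2}x^{a-1-j}(p_jp_1-p_{j+1})v+(p_{a-1}p_1+CB)v-Bp_1v,$$
and $x^aw=x^{a-1}Cw$. We scale the form on $S$ once and for all so that the resulting equations for $x^a=0$ read
\begin{equation}\label{equations}
p_j=(-A)^j,\qquad\langle Bv,Bv'\rangle=\langle A^av,v'\rangle,\qquad BA=0,\qquad BB^*=0.
\end{equation}
This computation is valid over any $F$-algebra.

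In particular, let $R$ be a space of the same symmetry type as $V$, and let $N\in\fg_R$ satisfy $N^a=0$. Taking $W=0$ gives a unique point $x(N)\in\fsp(R\otimes S)$ of the slice with $x(N)^a=0$ and restriction $N$. Its relation matrix is $t^a(t+N)^{-1}$. By the Smith normal form, a block of $N$ of size $b$ gives rise to blocks of $x(N)$ of sizes $(a^{b-1},a-b)$.

\section{The Constant Terms of the Representation $\sigma_V(\pi)$}\label{constant}

\begin{proposition}\label{ct}
Let $V=X\oplus V'\oplus X^*$, with $X$ isotropic of dimension $k$. The constant terms of $\sigma_V(\pi)$ along the stabilizer of $X$ form a space equivalent to
$$\tau_k\otimes\sigma_{V'}(\pi).$$
Here $\tau_k$ is a space of automorphic functions on a cover of $GL_k$ that does not depend on $\pi$ or $V'$, and on which positive real scalars act by a character. We have $\tau_1\ne0$, and $\tau_a$ is generic.
\end{proposition}

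\begin{proof}
Apply Proposition~\ref{compose} to $\Theta_\VV$ with $\fm=\fg_V$, $A=0$, and $Z$ acting by $a,0,-a$ on $X,V',X^*$. Since $a\ge2$, the coefficient $\cF_{Z,0}$ is the constant term and $\fm_1=0$. The lowest $H_\tau$-weight of $\Hom(V,W)$ is $a-2-\tau a$. So (H) follows from ($\Theta$1), Lemma~\ref{tangent} and \eqref{Tf}. By \eqref{equations}, the constant term of the kernel is a sum of terms $P_{x_B}$, over the maps $B:X\to W$ with isotropic image.

The space $[x_B,\fg^H_1]\cap\fs$ is tangent to $\cX$ at $x_B$ and has $H$-weight $-1$. Since $T(f)$ has no vector of this weight, \eqref{count} holds.

Write $X=X_0\oplus X_1$ with $X_0=\ker B$, and $W=Y\oplus W'\oplus Y^*$ with $Y=BX$. On $(X_1\otimes S)\oplus Y$ and on its dual, $x_B$ has blocks of size $a$. On the orthogonal complement it equals $f$. Choose the triple of $x_B$ accordingly, with semisimple element $h_B$. Then $Z_B=H-h_B$ acts by $\pm(a-1)$ on the blocks of size $a$, by $\pm a$ on $X_0\otimes S$ and its dual, and by $0$ elsewhere. The space $T(x_B)$ is given by \eqref{Tf} for $X_0\oplus V'\oplus X_0^*$ and $W'$. So it has no vector of weight $-2$ for $h_B+\tau Z_B$ with $\tau>1$.

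Hence Proposition~\ref{deform} applies to $x_B$ and $Z_B$ with $t_0=1$. In particular the last hypothesis of Proposition~\ref{compose}(2) holds. We conclude that on the stabilizer of $B$, the $P_{x_B}$ span a space equivalent to $\cJ_{h_B+tZ_B,x_B}(\Theta)$ for large $t$.

Suppose that $B\ne0$. The unipotent radical of the stabilizer of $Y$ in $Sp(W)$ fixes $B$ and has positive $Z_B$-weights. So $P_{x_B}$ is left invariant under its adelic points. On unfolding the sum over the $Sp(W)(F)$-orbit of $B$ against $\varphi$, we get zero by cuspidality.

For $B=0$ we obtain the constant term of $\Theta$ along the stabilizer of $X\otimes S$, followed by $\cJ_{h,f}$. By ($\Theta$2) this is equivalent to $\tau_k\otimes\Omega_{V',W}$, where $\tau_k$ consists of the coefficients of $\Theta_{GL_{(a-1)k}}$ of type $((a-1)^k)$. This proves the formula. Also $\tau_1\ne0$, because $\Theta_{GL_{a-1}}$ is generic.

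To see that $\tau_a$ is generic we may take $W=V'=0$. Let $A$ be the split pair $X\oplus X^*$ of size $a$. Let $Z$ be the sum of its neutral element and a large integral multiple of $1_X-1_{X^*}$. Then $\cF_{Z,A}$ is the constant term followed by a Whittaker coefficient. Hypothesis (H) holds because $T(f)=\fm$. So by Proposition~\ref{compose}(1), we need only that $\cF_{H,x(A)}\ne0$ on $\Theta$. The element $x(A)$ is a sum of split pairs of size $a$, so this follows from ($\Theta$3) and Corollary~\ref{saturated}.
\end{proof}

Theorem~\ref{tower}(1) follows at once. By Lemma~\ref{vanish}(1) we also get the following.

\begin{corollary}\label{up}
If $\sigma_V(\pi)$ supports $A$, then the sum of $A$ and any number of split pairs of size $1$ or $a$ is supported by the lift of $\pi$ to the enlarged space.
\end{corollary}

\section{The Case $\rk A^a\ge 2n$}\label{full}

We begin with the orbits whose largest part is $a+1$. Let $W_1$ be symplectic, and suppose that
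\begin{equation}\label{model}
V=(W_1\otimes S_{a+1})\oplus R,\qquad A_0=(1\otimes f)\oplus N,\qquad N^a=0.
\end{equation}
We normalize the form on $S_{a+1}$ by $\langle s_{a+1},s_1\rangle=1$, so that $V/\ker A_0^a=W_1$. Let $h_0$ be the neutral element of $A_0$.

\begin{proposition}\label{descent}
If $\dim W_1>2n$, then $\sigma_V(\pi)$ does not support $A_0$. If $W_1=W$, then the restriction of $\cJ_{h_0,A_0}(\sigma_V(\pi))$ to $Sp(W)$ is equivalent to $\pi$ if $\Theta$ supports $x(N)$, and is zero otherwise.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{compose} to $\Theta_\VV$ with $\fm=\fg_V$ and $(Z,A)=(h_0,A_0)$. The weight spaces $V_j$ of $h_0$ have $j\le a$, and $V_a=W_1\otimes s_1$. The $H_\tau$-weight of $\Hom(V_j,W)$ is $a-2-\tau j$, so (H) holds. By \eqref{equations}, the sum runs over the isometric embeddings $B:W_1\to W$. There are none if $\dim W_1>2n$.

Let $W_1=W$. The maps $B$ form one free orbit of $Sp(W)(F)$. Let $x$ correspond to $B=1$. Its stabilizer in $M=Sp(W)\times Sp(W)$ is the diagonal subgroup $\Delta$. We have
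$$\VV=W\otimes\big((S_{a+1}\otimes S)\oplus F\big)\ \oplus\ (R\otimes S),\qquad x=(1\otimes x_0)\oplus x(N).$$
The module defined by $x_0$ has dimension $a^2$ and is killed by $t^a$. It has $a+2$ generators, and at $t=0$ its relation matrix has rank $2$. So $x_0$ has $a$ blocks, all of size $a$. Thus $1\otimes x_0$ is a sum of split pairs, and by ($\Theta$3), $\Theta$ supports $x$ if and only if it supports $x(N)$.

Write $R=\bigoplus M_b\otimes S_b$. Choose a triple for $x$, compatible with $H$, that acts through the factors $(S_{a+1}\otimes S)\oplus F$ and $S_b\otimes S$. Let $h_x$ be its semisimple element. In each factor there is at most one block of size other than $a$. On that block $H-h_x$ is a skew-adjoint scalar, hence zero. So $H-h_x$ is carried by the $a$-blocks, and Corollary~\ref{saturated} applies.

We check \eqref{count}. By Lemma~\ref{tangent}, a tangent vector to $\cX$ at $x$ of $H$-weight $-1$ is determined by $\delta A\in\fm_{-1}$ and $\delta B\in\Hom(V_{a-1},W)$. If $\delta A=0$, then \eqref{equations} gives $\langle\delta B\,v,Bv'\rangle=0$ for $v\in V_{a-1}$ and $v'\in V_a$. So $\delta B=0$, as required.

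Let $Q$ denote the functions on $M$ obtained by pairing the $P_x$ with theta series of $\fm_1$. By Proposition~\ref{compose}(2) and Corollary~\ref{saturated}, on $\Delta$ they span a space equivalent to $\cJ_{h_x,x}(\Theta)$. In particular, they are not all zero if and only if $\Theta$ supports $x(N)$.

The Lie algebra of $\Delta$ is carried by the $a$-blocks. Apply Corollary~\ref{saturated} to its rational semisimple elements, with $t$ large. We find that $Q$ is left invariant under the adelic unipotent radicals of the parabolic subgroups of $\Delta$. These generate $\Delta(\A)$ topologically. So $Q(\gamma,\gamma g)=Q(1,g)$, where the two copies of $\gamma$ are lifted compatibly to the covers. Unfolding the sum over $B$, we see that the space in question is equivalent to the span of the functions
$$\gamma\mapsto\int\limits_{Sp(W)(\A)}\varphi(g)Q(\gamma,g)\,dg=\int\limits_{Sp(W)(\A)}\varphi(\gamma g)Q(1,g)\,dg.$$

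These lie in the closure of $\pi$. Conversely, convolve $\theta$ with a Schwartz function $\beta$ on the subspace of $\fg^H_2$ dual to $\Hom(V_a,W)$. This multiplies $Q(1,g)$ by $\widehat\beta(g^{-1}B)$. The map $g\mapsto g^{-1}B$ is a closed embedding, so we may concentrate the integral at any point. Hence all of $\pi$ lies in the closure, unless every $Q$ is zero.
\end{proof}

Now let $D\in\fsp(W_1)$ be nilpotent, with neutral element $Z$. Let $A_D$ be the point of the Slodowy slice at $A_0$ that equals $N$ on $R$, and has coordinates $p_1=-D$ and $p_j=0$ for $j>1$ on $W_1\otimes S_{a+1}$. The corresponding $F[t]$-module is
$$W_1[t]/t^a(t-D)\ \oplus\ R.$$
Hence $\nabla A_D=D$, on the symplectic space $W_1$. A block of $D$ of size $b$ gives rise to blocks of sizes $(a+b,a^{b-1})$. The element $A_D$ has weight $-2$ for $h_0+Z$. As in the last proof, we may choose its neutral element $h_D$ so that
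$$Z'=h_0+Z-h_D$$
is carried by the $a$-blocks that lie in $W_1\otimes S_{a+1}$. Let $E$ be the sum of those blocks.

Every nilpotent element becomes some $A_D$ higher in the tower. Indeed, let $A\in\fg_V$ be arbitrary. Write $V=V_>\oplus R_0$, where the blocks in $V_>$ have size greater than $a$ and those in $R_0$ have size at most $a$. Take $W_1=V/\ker A^a$ and $D=\nabla A$. A rational orbit is determined by the forms on its multiplicity spaces, and for blocks of size greater than $a$ these forms can be read off from $\nabla A$. So $W_1\otimes S_{a+1}$, with the operator $A_D$, is isomorphic to $V_>\oplus E$. Let $E^-$ be $E$ with the form negated, and put
\begin{equation}\label{plus}
V^+=V\oplus E\oplus E^-=(W_1\otimes S_{a+1})\oplus R,\qquad R=R_0\oplus E^-.
\end{equation}
Let $N$ be the operator on $R$. Then $A_D\in\fg_{V^+}$ is the sum of $A$ and a number of split pairs of size $a$. We define
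$$A^\natural=x(N).$$
Its parts are as described in the Introduction. If $a$ is odd and $A$ has no part smaller than $a$, then $A^\natural$ is a sum of split pairs of size $a$, and so $\Theta$ supports it.

\begin{proposition}\label{bound}
If $\sigma_V(\pi)$ supports $A$, then $\rk A^a\le2n$.
\end{proposition}

\begin{proof}
Form $V^+$. Decompose $E\oplus E^-$ into split pairs $X_i\oplus X_i^*$ on which $Z'$ acts by $\pm z_i$, with $z_1\ge z_2\ge\dots\ge0$. By repeated use of Proposition~\ref{ct}, the constant term of $\sigma_{V^+}(\pi)$ along the flag $X_1\subset X_1\oplus X_2\subset\cdots$ supports $A_D$. By Lemma~\ref{vanish}(1), applied in the centralizer of $Z'$, so does the constant term along the parabolic subgroup defined by $Z'$. That is, $\cF_{h_D+tZ',A_D}\ne0$ for large $t$.

By \eqref{step} this remains true for $t=1$, where $h_D+Z'=h_0+Z$. Lemma~\ref{vanish}(1), applied to the triple of $A_0$, now shows that $\sigma_{V^+}(\pi)$ supports $A_0$. By Proposition~\ref{descent}, $\dim W_1\le2n$.
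\end{proof}

\begin{proposition}\label{transfer}
Let $V$ be as in \eqref{model}, with $W_1=W$. Then $\sigma_V(\pi)$ supports $A_D$ if and only if $\pi$ supports $D$ and $\Theta$ supports $x(N)$.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{compose} again, now to $\cA=\sigma_V(\pi)$, the triple of $A_0$, the algebra $\fm=\fsp(W)$, and the pair $(Z,D)$. By Proposition~\ref{bound}, the part of the slice that lies in $\overline\cO(\cA)$ is contained in the scheme $\cX$ of Lemma~\ref{tangent}. By \eqref{allowed}, $T(A_0)=\fsp(W)\oplus T(N)$, and $Z$ acts trivially on $T(N)$. So (H) holds, and $\cX_D$ contains no point other than $A_D$.

Therefore $\cF_{h_0+Z,A_D}\ne0$ on $\cA$ if and only if $\cJ_{h_0,A_0}(\cA)$ supports $D$. By Corollary~\ref{saturated}, the first condition says that $\cA$ supports $A_D$. Proposition~\ref{descent} decides the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
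Form $V^+$ as in \eqref{plus}. If $\sigma_V(\pi)$ supports $A$, then $\sigma_{V^+}(\pi)$ supports $A_D$, by Corollary~\ref{up}. Conversely, suppose that $\sigma_{V^+}(\pi)$ supports $A_D$. By Proposition~\ref{bound} and Corollary~\ref{saturated}, so does its constant term along $\bigoplus X_i$. Then Proposition~\ref{ct} shows that $\sigma_V(\pi)$ supports $A$. The result now follows from Proposition~\ref{transfer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tower}(2) and (3)]
Let $\pi$ support an element $D$ with $\ell$ blocks. The corresponding space $V_>$ has dimension $2n+a\ell$. Take $R_0=M_0\otimes S_a$, where $M_0$ is an anisotropic quadratic space, so that $\dim M_0\le4$. If $a$ is odd, choose $M_0$ so that $V_>\oplus R_0$ lies in the Witt class of $V$. If $a$ is even, choose it so that the multiplicity space of $R_0\oplus E^-$ is hyperbolic. In both cases $A^\natural$ is a sum of split pairs of size $a$. By Theorem~\ref{main}(2), the lift to $V_>\oplus R_0$ supports an element $A$ with $\rk A^a=2n$. By Corollary~\ref{up}, so does every later lift in the tower. This proves (2).

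Let $V$ be as in Theorem~\ref{stable}. We may write it in the form \eqref{model}, with $W_1=W$ and $R=M_a\otimes S_a$, where $\dim M_a=c-2n\ge4$ and $M_a$ is hyperbolic if $a$ is even. Then $\Theta$ supports $x(N)$, and (3) follows from Proposition~\ref{descent}.
\end{proof}

\section{The Case $\rk A^a<2n$}\label{small}

We show that, high in the tower, every supported orbit lies below a supported orbit to which Theorem~\ref{main}(2) applies.

\begin{lemma}\label{exponent}
Let $\sigma_V(\pi)$ support $A$, and let $A$ contain a split pair of size $a$. Suppose either that the partition of $A$ lies in $\cO(\sigma_V(\pi))$, or that $\rk A^a=2n$. Then $\rk A^a$ has a value that does not depend on $A$.
\end{lemma}

\begin{proof}
By Witt's theorem we may assume that the split pair is $X\oplus X^*$, for a fixed decomposition $V=X\oplus V'\oplus X^*$. Let $Z$ act by $1,0,-1$ on the three summands. Under either hypothesis Proposition~\ref{deform} applies with $t_0=0$.

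Let $z$ be a positive real idele, acting by $z$ on $X$ and by $z^{-1}$ on $X^*$. The covers split canonically at the archimedean places, which are all complex. By Proposition~\ref{ct}, $z$ acts on the constant term by a character of absolute value $|z|^s$, where $s$ does not depend on $A$. By \eqref{modulus}, it acts on the left on the nonzero space $\cJ_{h_A,A}(\sigma_V(\pi))$ by a character of absolute value $|z|^{s'}$, where
$$s'=s-\tfrac12\dim[A,\fg^Z_1]-\dim[A,\fg^Z_2].$$
The rational centralizer of the triple of $A$ contains an element that interchanges $X$ and $X^*$. It inverts $z$, and the functions are left invariant under it. So $s'=0$.

The last term in $s'$ does not depend on $A$. Also $\fg^Z_1=\Hom(V',X)$, and $X\cong F[t]/t^a$. So the centralizer of $A$ in $\fg^Z_1$ has dimension $\dim V'-\rk A^a$. Thus the equation $s'=0$ determines $\rk A^a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
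Add $j$ split pairs of size $a$ to $A$, with $j$ large, and call the enlarged space $V^+$. By Corollary~\ref{up}, the resulting element is supported by $\sigma_{V^+}(\pi)$. Choose a supported element $A'$ whose partition is maximal and dominates that of the resulting element. Then
$$\rk (A')^i\ge\rk A^i\quad\text{for all } i,\qquad\rk (A')^{a-1}\ge2j,\qquad\rk (A')^a\le2n.$$
The number of blocks of $A'$ of size $a$ is
$$\rk (A')^{a-1}-2\rk (A')^a+\rk (A')^{a+1}\ge2j-4n.$$
For large $j$ this is at least $5$, so $A'$ contains a split pair of size $a$.

By the proof of Theorem~\ref{tower}(2) and Corollary~\ref{up}, for large $j$ the space $\sigma_{V^+}(\pi)$ also supports an element that contains such a pair and whose $a$-th power has rank $2n$. Lemma~\ref{exponent} therefore gives $\rk(A')^a=2n$. By Theorem~\ref{main}(2), $\pi$ supports $D=\nabla A'$. Finally,
$$\rk A^{a+i}\le\rk(A')^{a+i}=\rk D^i.\qedhere$$
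\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
Write $V$ as in the proof of Theorem~\ref{tower}(3). If $\pi$ supports $D$, with partition $\lambda$, then $\sigma_V(\pi)$ supports $A_D$ by Proposition~\ref{transfer}. The partition of $A_D$ is $\lambda+(a^c)$.

Conversely, let $\sigma_V(\pi)$ support $A$, and take $D$ as in Theorem~\ref{main}(1). Then $\rk A^i\le\rk A_D^i$ for $i\ge a$. The function $i\mapsto\rk A^i$ is convex. It equals $2n+ac$ at $i=0$, and it is at most $2n$ at $i=a$. So for $0\le i\le a$,
$$\rk A^i\le 2n+(a-i)c=\rk A_D^i.$$
Thus $\lambda+(a^c)$ dominates the partition of $A$. Since the map $\lambda\mapsto\lambda+(a^c)$ preserves and reflects the dominance order, the maximal elements correspond.
\end{proof}

\end{document}
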